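\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
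\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\title{\bf Recoupling and monodromy\\ for the tridiagonal pairs of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
To a tridiagonal pair $(A,A^\star)$ of Racah type we attach the Fuchsian system
with residues $\hbar A$ and $\hbar A^\star$. We prove that, under explicit
conditions on $\hbar$, its monodromy is given by a tridiagonal pair of $q$-Racah
type with $q=e^{\pi\ii\hbar}$. Every tridiagonal pair of $q$-Racah type, $q$ not a
root of unity, arises in this way. The same construction identifies the
$q$-Onsager algebra with the tridiagonal algebra of type II over $\C[[\hbar]]$, and
the monodromy acts by the Lusztig automorphisms. We also prove that every
tridiagonal pair of Racah type consists of two intermediate Casimir operators of
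$\mathfrak{gl}_{2N}$, so that its change of basis coefficients are $6j$-symbols.
\end{abstract}
\hrule

\medskip
\noindent\textbf{MSC2020:} 17B37; 33C80; 34M35; 20C08; 15A21

\section{Introduction}

\paragraph{Leonard pairs.}
Take two square matrices $A$, $A^\star$ and form the Fuchsian system
\begin{equation}\label{eq:ode}
 f'(t)=\hbar\Big(\frac{A}{t}+\frac{A^\star}{t-1}\Big)f(t)\,.
\end{equation}
In size two this is the hypergeometric equation. Its monodromy, when irreducible,
is determined by a rule that goes back to Riemann:
\begin{center}
\textit{Exponentiate the eigenvalues of the three residues.}
\end{center}
In larger size the eigenvalues usually do not determine the system, and there is
no such rule. Leonard pairs \cite{Ter01} of Racah type are an exception. Their
change of basis coefficients are Racah polynomials, which are the $6j$-symbols of
$\mathfrak{sl}_2$. The system \eqref{eq:ode} is then a Knizhnik--Zamolodchikov (KZ)
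equation, and its connection coefficients are $q$-Racah polynomials. This is an
instance of the Drinfeld--Kohno theorem \cite{Kohno,Drinfeld}. Explicit formulas
were given by Mimachi \cite{Mimachi}.

\paragraph{Tridiagonal pairs.}
Allowing degenerate eigenvalues leads to tridiagonal pairs \cite{ITT}. Those of
type II have eigenvalues quadratic in the index $i$, and those of type I have
eigenvalues that combine $1$, $q^{2i}$ and $q^{-2i}$. The most general members of
the two types are said to be of Racah and of $q$-Racah type. Cramp\'e, Gaboriaud and
Tsujimoto \cite{CGT} computed the change of basis for families of type II of any
shape $(\rho_0,\dots,\rho_d)$ given by the character formula. They asked whether the
resulting functions play the roles of the Racah polynomials, the first of which is
that of $6j$-symbols. They also asked for an algebraic meaning of the shape, and for
the counterpart of their results in type I. Overlap coefficients in type I have been
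computed separately in \cite{BVZ,BC}.

\paragraph{The goal.}
We show that both parts of the picture for Leonard pairs hold in every shape:
\begin{center}
\underline{Racah type is a recoupling problem, and $q$-Racah type is its monodromy.}
\end{center}
Put $q=e^{\pi\ii\hbar}$ and $[u]=\sin(\pi\hbar u)/\sin(\pi\hbar)$. Let $\Phi$ be the
connection matrix of \eqref{eq:ode} between $0$ and $1$. Since $[\sqrt\theta]^2$ is an
entire function of $\theta$, we may define
\begin{equation}\label{eq:B}
 B=[\sqrt{A}\,]^2\,,\qquad B^\star=\Phi^{-1}\,[\sqrt{A^\star}\,]^2\,\Phi\,.
\end{equation}
There are three results.
\begin{itemize}
\item Every tridiagonal pair of Racah type is the pair of intermediate Casimir
operators on a recoupling space of $\mathfrak{gl}_{2N}$, where $N=\rho_1$
(Theorem~\ref{th:rec}).
\item Formula \eqref{eq:B} takes pairs of Racah type to pairs of $q$-Racah type, and
replaces each root $w^2$ of the Drinfeld polynomial by $[w]^2$. We determine exactly
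when irreducibility is preserved. Every pair of $q$-Racah type with $q$ not a root of
unity is obtained (Theorem~\ref{th:mon}).
\item Formula \eqref{eq:B} defines an isomorphism from the $q$-Onsager algebra onto
the tridiagonal algebra of type II over $\C[[\hbar]]$. The monodromy of \eqref{eq:ode}
acts by the Lusztig automorphisms (Theorem~\ref{th:alg}).
\end{itemize}

\paragraph{Braid groups and Hecke algebras.}
The third result is a Drinfeld--Kohno theorem for the $q$-Onsager algebra, whose
Lusztig automorphisms were found by Baseilhac and Kolb \cite{BK}. Terwilliger
\cite{Ter18} showed that on a tridiagonal pair they are conjugations by explicit
operators. These operators turn out to be the local monodromies. Theorems of this
kind are known for quantum Weyl groups \cite{TL}, for the quantum loop algebra of
$\mathfrak{sl}_2$ \cite{GTL}, and for $\imath$quantum Weyl groups in finite type
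\cite{BM}.

Our method replaces $t$ by $d$ variables and then lets them collide. It borrows the
following ideas. Two rectangular modules of $\mathfrak{gl}_n$ give rise to
two-boundary Hecke algebras, by work of Daugherty and Ram \cite{Dau,DR}. The KZ system
in $d$ variables on a punctured line, with its Hecke monodromy, is due to Etingof, Gan
and Oblomkov \cite{EGO}. A Schur duality between affine Hecke algebras of type $C$ and
coideal subalgebras was established in \cite{Fan}. We also use the classification
results of Ito, Nomura and Terwilliger \cite{NT,INT,ITaug}.

\paragraph{Structure of the paper.}
Section~\ref{sec:td} sets up the two types side by side and states the results that
we quote. The recoupling spaces are built in Section~\ref{sec:rec} and their monodromy
is computed in Section~\ref{sec:kz}. The two theorems on tridiagonal pairs are proved
in Section~\ref{sec:main}, and the theorem on algebras in Section~\ref{sec:alg}.
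Section~\ref{sec:out} lists what remains open. Conventions are collected in
Appendix~\ref{sec:not}.

\section{Tridiagonal pairs of Racah and \texorpdfstring{$q$}{q}-Racah type}
\label{sec:td}

\begin{defi}[\cite{ITT}]
A \emph{tridiagonal pair} is a pair of diagonalizable operators on a nonzero
finite-dimensional complex vector space such that
\begin{itemize}
\item[(i)] each operator is block tridiagonal with respect to some ordering of the
eigenspaces of the other;
\item[(ii)] no nonzero proper subspace is invariant under both.
\end{itemize}
\end{defi}

The two operators have the same number $d+1$ of eigenspaces, and the dimensions
$(\rho_0,\dots,\rho_d)$ of these eigenspaces are the same for both \cite{ITT}. This
sequence is the \emph{shape}. Over $\C$ one has $\rho_0=1$ \cite{NT}. We assume
$d\geq1$.

\subsection{Eigenvalues}
Fix $\alpha,\alpha^\star\in\C$ and put, for $0\le i\le d$,
\[
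 u_i=\alpha+\tfrac d2-i\,,\qquad u_i^\star=\alpha^\star+\tfrac d2-i\,,\qquad
 \theta_i=u_i^2\,,\quad\theta_i^\star=u_i^{\star2}\,,\qquad
 \vartheta_i=[u_i]^2\,,\quad\vartheta_i^\star=[u_i^\star]^2\,.
\]
At $\hbar=0$ we read $[u]=u$. We call $\hbar$ \emph{admissible} if $\hbar=0$ or
$\hbar\notin\Q$, and if
\begin{equation}\label{eq:adm}
 [2\alpha+m]\neq0\,,\qquad [2\alpha^\star+m]\neq0\qquad(m\in\Z,\ |m|<d)\,.
\end{equation}
Since $[u]^2-[v]^2=[u-v][u+v]$, condition \eqref{eq:adm} says that the $\vartheta_i$
are distinct and that the $\vartheta^\star_i$ are distinct. If some $\hbar$ is
admissible then so is $0$, and so are all but countably many $\hbar$. We always
assume that $0$ is admissible.

\begin{defi}
Let $\hbar$ be admissible. A \emph{weak pair at $\hbar$} is a pair
$B=\sum_i\vartheta_iF_i$, $B^\star=\sum_i\vartheta_i^\star F_i^\star$ on a
finite-dimensional space, where $(F_i)$ and $(F_i^\star)$ are families of orthogonal
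idempotents with sum $1$, the rank of $F_0^\star$ is one, and
\[
 F_iB^\star F_j=0=F_i^\star BF_j^\star\qquad(|i-j|>1)\,.
\]
An irreducible weak pair whose idempotents are all nonzero is a tridiagonal pair. It
is of \emph{Racah type} if $\hbar=0$, and of \emph{$q$-Racah type} if $\hbar\neq0$.
At $\hbar=0$ we write $A,A^\star,E_i,E_i^\star$ for $B,B^\star,F_i,F_i^\star$.
\end{defi}

Up to affine changes of the two operators, Racah type covers all tridiagonal pairs
whose two eigenvalue sequences have degree exactly two in $i$. These are the pairs of
type II and of the first kind in \cite{CGT}, where $\omega=-2\alpha-d$ and
$\omega^\star=-2\alpha^\star-d$. Likewise $q$-Racah type covers all pairs whose two
sequences have the form $c_0+c_1q^{2i}+c_2q^{-2i}$ with $c_1c_2\ne0$ and $q$ not a
root of unity.

\subsection{The Drinfeld polynomial}
The \emph{Drinfeld polynomial} of a weak pair is the monic polynomial of degree $d$
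\begin{equation}\label{eq:P}
 P(\lambda)=\sum_{i=0}^d\kappa_i(\lambda)\tr(F_iF_0^\star)\,,\qquad
 \kappa_i(\lambda)=\prod_{m=0}^{d-i-1}\big(\lambda-[\alpha^\star+\alpha+m]^2\big)
 \prod_{m=0}^{i-1}\big(\lambda-[\alpha^\star-\alpha+m]^2\big)\,.
\end{equation}
The next lemma shows that $P$ is the polynomial of Ito and Terwilliger
\cite{ITdrin,ITaug}, up to a scalar and an affine change of variable. It involves the
\emph{split sequence} \cite{INT}
\[
 \zeta_j=\prod_{l=1}^{j}(\vartheta_0^\star-\vartheta_l^\star)\
 \tr\Big(F_0^\star\prod_{l=0}^{j-1}(B-\vartheta_l)\Big)\qquad(0\le j\le d)\,.
\]

\begin{lemm}\label{lem:P}
One has $\displaystyle P(\lambda)=\sum_{j=0}^d\frac{(-1)^j\zeta_j}{[j]!^2}
\prod_{m=0}^{d-j-1}\big(\lambda-[\alpha+\alpha^\star+m]^2\big)$.
In particular $P$ determines the split sequence.
\end{lemm}
\begin{proof}
The ($q$-)Pfaff--Saalsch\"utz sum \cite{GR} can be written
\[
 \prod_{m=0}^{i-1}\big(\lambda-[r+m]^2\big)=\sum_{j=0}^i\frac{[i]!}{[j]![i-j]!}
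 \prod_{l=0}^{j-1}[s-r-l][s+r+i-1-l]\prod_{m=0}^{i-j-1}\big(\lambda-[s+m]^2\big)\,.
\]
Take $r=\alpha^\star-\alpha$ and $s=\alpha^\star+\alpha+d-i$. Since
$\vartheta_i-\vartheta_l=[l-i][2\alpha+d-i-l]$ and
$\vartheta_0^\star-\vartheta_l^\star=[l][2\alpha^\star+d-l]$, the coefficient of the
last product is
$(-1)^j[j]!^{-2}\prod_{l=0}^{j-1}(\vartheta_i-\vartheta_l)
(\vartheta_0^\star-\vartheta_{l+1}^\star)$. Insert this in \eqref{eq:P}.
\end{proof}

By \eqref{eq:adm} and \eqref{eq:P}, $P([\alpha+\alpha^\star]^2)$ is a nonzero multiple
of $\tr(F_dF_0^\star)$, and $P([\alpha-\alpha^\star]^2)$ is a nonzero multiple of
$\tr(F_0F_0^\star)$.

\begin{theo}[\cite{NT}, {\cite[Theorem 3.1]{INT}}]\label{th:unique}
A tridiagonal pair of Racah or $q$-Racah type is determined up to isomorphism by
$\hbar,d,\alpha,\alpha^\star$ and $P$. Moreover $P([\alpha\pm\alpha^\star]^2)\neq0$.
\end{theo}

The references state that the eigenvalues and the split sequence determine the pair,
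and that $\zeta_d\ne0$. The latter means $\tr(F_dF_0^\star)\neq0$. Reversing the order
of the $F_i$ gives $\tr(F_0F_0^\star)\ne0$.

\subsection{Strings}
A \emph{string} is a set $\{c,c+1,\dots,c+\ell-1\}\subset\C$ with $\ell\ge1$. Consider
a family $\bS=(S_1,\dots,S_N)$ of strings $S_p=\{c_p,\dots,c_p+\ell_p-1\}$ with
$\ell_1+\dots+\ell_N=d$, and put
\[
 P^\hbar_\bS(\lambda)=\prod_{p=1}^N\prod_{w\in S_p}\big(\lambda-[w]^2\big)\,,\qquad
 D(\bS)=\prod_{p=1}^N(\ell_p+1)\,.
\]
Let $\Lambda_\hbar=\hbar^{-1}\Z$ for $\hbar\neq0$, and $\Lambda_0=\{0\}$.

\begin{defi}
The family $\bS$ is \emph{linked at $\hbar$} if, for some $p\ne p'$, some sign and some
$\xi\in\Lambda_\hbar$, the union of $S_p$ and $\pm S_{p'}+\xi$ is a string strictly
longer than both. It is \emph{regular at $\hbar$} if it is not linked at $\hbar$ and
$P_\bS^\hbar([\alpha\pm\alpha^\star]^2)\neq0$.
\end{defi}

A family that is regular at some $\hbar$ is regular at $0$. A family that is regular at
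$0$ is regular at all but countably many $\hbar$.

If $\bS$ is linked, we can \emph{merge}: replace the two strings in the definition by
their union and their intersection, dropping the latter if it is empty. This preserves
$P_\bS^\hbar$ and strictly decreases $D(\bS)$. Hence every monic polynomial of degree
$d$ equals $P^\hbar_\bS$ for some family that is not linked at $\hbar$.

\begin{theo}[{\cite[Section 1]{ITaug}}]\label{th:IT}
Let $\hbar\notin\Q$. If a tridiagonal pair of $q$-Racah type has Drinfeld polynomial
$P_\bS^\hbar$, with $\bS$ not linked at $\hbar$, then it acts on a space of dimension
$D(\bS)$.
\end{theo}

In the language of \cite{ITaug}, the pair $2+(q-q^{-1})^2B$, $2+(q-q^{-1})^2B^\star$ is
the tensor product of the evaluation modules attached to the $q$-strings
$\{-q^{2w}:w\in S_p\}$. Not being linked means that these $q$-strings are strongly in
general position.

\begin{prop}\label{pr:irr}
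Let $\hbar\notin\Q$ be admissible. A weak pair at $\hbar$ of dimension $D(\bS)$ with
Drinfeld polynomial $P_\bS^\hbar$ is a tridiagonal pair of $q$-Racah type if and only if
$\bS$ is regular at $\hbar$.
\end{prop}
\begin{proof}
Suppose that $\bS$ is regular. The idempotent $F_0^\star$ is nonzero on exactly one
composition factor, and only this factor contributes to the traces in \eqref{eq:P}. In
particular $F_0$ and $F_d$ are nonzero on it. In an irreducible module the indices of
the nonzero $F_i$ form an interval, and so do those of the nonzero $F_i^\star$. The
factor is therefore a tridiagonal pair on which $B$ has $d+1$ eigenvalues, and then so
has $B^\star$. By Theorem~\ref{th:IT} it has dimension $D(\bS)$, so it is the whole
space.

Conversely, suppose that the pair is of $q$-Racah type. Theorem~\ref{th:unique} gives
the nonvanishing condition. If $\bS$ were linked, merging and Theorem~\ref{th:IT} would
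give a dimension smaller than $D(\bS)$.
\end{proof}

\section{Recoupling spaces}\label{sec:rec}

Fix $\alpha,\alpha^\star$ and an arbitrary family $\bS$ of $N$ strings.

\subsection{Four modules}
Let $\fg=\mathfrak{gl}_{2N}$, with matrix units $e_{ij}$ acting on the basis
$v_1,\dots,v_{2N}$ of $\C^{2N}$. For $1\le p\le N$ write $\bar p=2N+1-p$. Let $\fb$ be
the upper triangular subalgebra, and let $\fp$, $\fp^\star$ be the stabilizers of
\[
 U=\operatorname{span}\{v_{\bar p}:1\le p\le N\}\,,\qquad
 U^\star=\operatorname{span}\{v_p+v_{\bar p}:1\le p\le N\}\,.
\]
Define a character $\chi$ of $\fp$ and a weight $\nu$ of $\fb$ by
\[
 \chi(X)=\alpha\tr(X|_U)+(N-\alpha)\tr(X|_{\C^{2N}/U})\,,\qquad
 \nu_p=c_p+p-1-2N\,,\qquad\nu_{\bar p}=1-p-c_p-\ell_p\,.
\]
Define $\chi^\star$ in the same way from $\alpha^\star$ and $U^\star$. The four modules
are
\[
 \sV_1=\Ind_\fp\chi\,,\qquad \sV_2=S^d\C^{2N}\,,\qquad
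 \sV_3=\Ind_{\fp^\star}\chi^\star\,,\qquad \sV_4=\Ind_\fb\nu\,.
\]
The \emph{recoupling space} is the space of coinvariants
$\cV=(\sV_1\otimes\sV_2\otimes\sV_3\otimes\sV_4)_\fg$. With
$\Omega=\sum e_{ij}\otimes e_{ji}$, it carries the operators
\begin{equation}\label{eq:A}
 A=\Omega_{12}+\alpha^2+\tfrac{d^2}4\,,\qquad
 A^\star=\Omega_{23}+\alpha^{\star2}+\tfrac{d^2}4\,.
\end{equation}
Up to additive constants, $2A$ and $2A^\star$ are the actions of the Casimir element
$\sum e_{ij}e_{ji}$ on $\sV_1\otimes\sV_2$ and on $\sV_2\otimes\sV_3$.

An element of $\fp\cap\fb$ is block diagonal with two upper triangular blocks. If it
also preserves $U^\star$, each block is the reversal of the other. Hence
\[
 \fm:=\fp\cap\fp^\star\cap\fb=\{\operatorname{diag}(t_1,\dots,t_N,t_N,\dots,t_1)\}\,,
 \qquad(\chi+\chi^\star+\nu)|_\fm=-\sum_p\ell_pt_p\,.
\]

\begin{lemm}\label{lem:coinv}
For modules $Y$, $Y^\star$, $Y'$ of $\fp$, $\fp^\star$, $\fb$ one has
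\[
 (\Ind_\fp Y\otimes\Ind_{\fp^\star}Y^\star\otimes\Ind_\fb Y')_\fg
 \cong(Y\otimes Y^\star\otimes Y')_\fm\,.
\]
\end{lemm}
\begin{proof}
In $\fg\oplus\fg\oplus\fg$, the diagonal subalgebra and $\fp\oplus\fp^\star\oplus\fb$
meet in $\fm$. Their sum has dimension $4N^2+6N^2+N(2N+1)-N=12N^2$, so it is the whole
algebra. By the Poincar\'e--Birkhoff--Witt theorem the tensor product, as a
$\fg$-module, is $\Ind_\fm(Y\otimes Y^\star\otimes Y')$.
\end{proof}

The Casimir element acts on a module of highest weight $\mu$ by
$\sum_j\mu_j(\mu_j+2N+1-2j)$. Consequently, in the tensor product of such a module with
$\C^{2N}$,
\begin{equation}\label{eq:content}
 \Omega\ \text{acts on a subquotient of highest weight $\mu+\epsilon_j$ by }
 \mu_j+1-j\,.
\end{equation}

\begin{prop}\label{pr:shape}
On $\cV$ one has $A=\sum_i\theta_iE_i$ and $A^\star=\sum_i\theta_i^\star E_i^\star$,
where the spectral idempotents $E_i$ and $E_i^\star$ have the same rank $\rho_i$, and
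\begin{equation}\label{eq:char}
 \sum_{i=0}^d\rho_i\lambda^i=\prod_{p=1}^N(1+\lambda+\dots+\lambda^{\ell_p})\,.
\end{equation}
\end{prop}
\begin{proof}
Use a Borel subalgebra contained in $\fp$. Then $\sV_1$ has highest weight
$\mu=(\alpha^N,(N-\alpha)^N)$, and $\sV_1\otimes\sV_2$ has a filtration with quotients
\[
 \mathsf{M}_i=\Ind_\fp\big(\chi\otimes S^{d-i}U\otimes S^i(\C^{2N}/U)\big)
 \qquad(0\le i\le d)\,.
\]
The highest weight of $\mathsf M_i$ is $\mu+(d-i)\epsilon_1+i\epsilon_{N+1}$, so
$\Omega_{12}$ acts on it by
\[
 \alpha(d-2i)+\tbinom{d-i}2+\tbinom i2-\tbinom d2=\theta_i-\alpha^2-\tfrac{d^2}4\,.
\]
These scalars are distinct, so the filtration splits. By Lemma~\ref{lem:coinv},
$E_i\cV$ is the subspace of $\fm$-weight $\sum\ell_pt_p$ in
$S^{d-i}U\otimes S^i(\C^{2N}/U)$. Both $U$ and $\C^{2N}/U$ have the weights
$t_1,\dots,t_N$, each once. So $\rho_i$ counts the tuples $(n_p)$ with
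$0\le n_p\le\ell_p$ and $\sum n_p=i$. The same argument applies to $A^\star$.
\end{proof}

\subsection{Splitting the symmetric power}
Put $\cM=(\sV_1\otimes(\C^{2N})^{\otimes d}\otimes\sV_3\otimes\sV_4)_\fg$. This space is
finite-dimensional by Lemma~\ref{lem:coinv}, and $\cV$ is its subspace of
$\mathfrak S_d$-invariants. Let $x_k$, $y_k$, $x_k'$ be the actions of $\Omega$ on the
$k$th copy of $\C^{2N}$ paired with $\sV_1$, $\sV_3$, $\sV_4$ respectively. Let $s_{jk}$
exchange two copies. On $\cV$ we have $\Omega_{12}=\sum x_k$ and
$\Omega_{23}=\sum y_k$. For $j\neq k$ the invariance of $\Omega$ gives
\begin{equation}\label{eq:inf}
 [x_j,x_k+s_{jk}]=[y_j,y_k+s_{jk}]=[x_j,y_k]=0\,.
\end{equation}
The filtration of the last proof for a single copy, with \eqref{eq:content}, gives
$x_k^2=\alpha^2$ and $y_k^2=\alpha^{\star2}$. The operators
\[
 w_k=x_k+y_k+\sum_{j<k}s_{jk}\qquad(1\le k\le d)
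\]
commute by \eqref{eq:inf}.

\begin{lemm}\label{lem:w}
Every joint eigenvalue of $(w_1,\dots,w_d)$ on $\cM$ is, up to order and signs, the list
of the elements of $S_1,\dots,S_N$.
\end{lemm}
\begin{proof}
Apply $e_{ji}$ to the $k$th copy, then apply $e_{ij}$ diagonally, and sum over $i,j$.
The result vanishes in the coinvariants. This gives, on $\cM$,
\[
 -w_k=2N+x_k'+\sum_{j>k}s_{kj}\,.
\]
Tensor $\sV_4$ with the copies of $\C^{2N}$ in the order $d,d-1,\dots,1$. This yields a
filtration by Verma modules indexed by words $(j_d,\dots,j_1)$. By \eqref{eq:content},
the right-hand side acts on the corresponding quotient by $2N+\mu_{j_k}+1-j_k$, where
$\mu=\nu+\epsilon_{j_d}+\dots+\epsilon_{j_{k+1}}$.

Taking coinvariants is right exact. By Lemma~\ref{lem:coinv}, a word contributes to
$\cM$ only if, for each $p$, exactly $\ell_p$ of its letters lie in $\{p,\bar p\}$.
Suppose that $p$ occurs $n_p$ times. The letters $p$ give the values $-w_k=c_p+m$ for
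$0\le m<n_p$. The letters $\bar p$ give $w_k=c_p+\ell_p-1-m$ for $0\le m<\ell_p-n_p$.
Together these are the elements of $S_p$.
\end{proof}

\section{Monodromy}\label{sec:kz}

We say that $\hbar$ is \emph{nonresonant} for two matrices $A,A^\star$ if no two
eigenvalues of $\hbar A$, and no two eigenvalues of $\hbar A^\star$, differ by a nonzero
integer. Then \eqref{eq:ode} has unique fundamental solutions on $(0,1)$ of the form
\[
 \Psi_0(t)=\big(1+O(t)\big)\,t^{\hbar A}\,,\qquad
 \Psi_1(t)=\big(1+O(1-t)\big)\,(1-t)^{\hbar A^\star}\,.
\]
They are holomorphic in $\hbar$ and equal to $1$ at $\hbar=0$. The connection matrix is
$\Phi=\Psi_1^{-1}\Psi_0$. Let $M_0$, $M_1$ be the monodromies around $0$ and $1$. In the
basis $\Psi_0$ they are
\begin{equation}\label{eq:M}
 M_0=q^{2A}\,,\qquad M_1=\Phi^{-1}q^{2A^\star}\Phi\,.
\end{equation}
In the rest of this section $(A,A^\star)$ is the pair \eqref{eq:A}, and
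$\hbar\notin\Q$ is admissible. It may be resonant.

\subsection{The system in \texorpdfstring{$d$}{d} variables}
Consider the KZ system with values in $\cM$,
\begin{equation}\label{eq:kz}
 \frac{\partial\psi}{\partial z_k}=\hbar\Big(\frac{x_k}{z_k}+\frac{y_k}{z_k-1}
 +\sum_{j\ne k}\frac{s_{jk}}{z_k-z_j}\Big)\psi\qquad(1\le k\le d)\,.
\end{equation}
It is flat by \eqref{eq:inf}, and it is $\mathfrak S_d$-equivariant. Let $\cS$ be its
space of solutions on $0<z_1<\dots<z_d<1$. The braid group of $d$ points in
$\C\setminus\{0,1\}$ acts on $\cS$. Its generators are the loop $T_0$ of $z_1$ around
$0$, the half-turns $T_k$ of $z_k$ and $z_{k+1}$ for $1\le k<d$, and the loop $T_d$ of
$z_d$ around $1$. They satisfy the braid relations of affine type $C$.

The residues $\hbar x_1$, $\hbar s_{k,k+1}$, $\hbar y_d$ are diagonalizable. Their
eigenvalues differ by $2\hbar\alpha$, $2\hbar$, $2\hbar\alpha^\star$, which are not
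integers. Hence, as in \cite{EGO},
\[
 (T_0-q^{2\alpha})(T_0-q^{-2\alpha})=(T_k-q)(T_k+q^{-1})
 =(T_d-q^{2\alpha^\star})(T_d-q^{-2\alpha^\star})=0\,.
\]
So $T_0,\dots,T_{d-1}$ define an action of a Hecke algebra $H$ of type $B_d$. Let $H'$
be the subalgebra generated by $T_0,\dots,T_{d-2}$. Put $X_1=T_0$ and
$X_{k+1}=T_kX_kT_k$. We use the following standard facts \cite{AK,Ariki}.
\begin{itemize}
\item By \eqref{eq:adm}, $H$ and $H'$ are semisimple. The simple $H$-modules are
labelled by pairs of partitions of total size $d$. Restriction to $H'$ removes one box
in all possible ways.
\item The $X_k$ commute and are diagonalizable. On a simple module, each joint
eigenvalue lists the numbers $q^{2(\pm\alpha+m)}$, where $m$ runs over the contents of
the boxes and the sign is $+$ for the first partition and $-$ for the second.
\item A simple module contains a nonzero vector on which $T_1,\dots,T_{d-1}$ act by $q$
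only if its label is $((d-i),(i))$ for some $i$.
\end{itemize}
Let $\eps_i\in H$ be the central idempotent of the label $((d-i),(i))$. Define
$H^\star$, $X_k^\star$, $\eps_i^\star$ in the same way from $T_d,T_{d-1},\dots,T_1$ and
$\alpha^\star$. Put
\[
 \cS^+=\{\psi\in\cS:\ T_k\psi=q\psi\ \text{ for }1\le k<d\}\,,\qquad
 F_i=\eps_i|_{\cS^+}\,,\qquad F_i^\star=\eps_i^\star|_{\cS^+}\,.
\]
Each family consists of orthogonal idempotents with sum $1$. Set
$B=\sum\vartheta_iF_i$ and $B^\star=\sum\vartheta_i^\star F_i^\star$. On the image of
$F_i$,
\begin{equation}\label{eq:sumX}
 X_1+\dots+X_d=\frac{q^d(q^{2u_i}+q^{-2u_i})-q^{2\alpha}-q^{-2\alpha}}{q^2-1}\,.
\end{equation}
Thus $B$ is an affine function of $\sum X_k$, and likewise $B^\star$ is an affine
function of $\sum X_k^\star$.

\subsection{Collision of the variables}
We identify the solution space of \eqref{eq:ode} with $\cV$ by evaluation at $t=1/2$.

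\begin{prop}\label{pr:diag}
There is an isomorphism from $\cS^+$ onto the solution space of \eqref{eq:ode} under
which
\begin{equation}\label{eq:twist}
 M_0=\sum_iq^{2\theta_i}F_i\,,\qquad M_1=\sum_iq^{2\theta_i^\star}F_i^\star\,.
\end{equation}
As operators on $\cV$, the $F_i$ and $F_i^\star$ depend continuously on $\hbar$, have
rank $\rho_i$, and tend to $E_i$ and $E_i^\star$ as $\hbar\to0$. If $\hbar$ is
nonresonant, then $(B,B^\star)$ is given by \eqref{eq:B} in the basis $\Psi_0$.
\end{prop}
\begin{proof}
For $d=1$ the systems \eqref{eq:kz} and \eqref{eq:ode} differ by a scalar factor, so let
$d\ge2$ while constructing the isomorphism. Write $z_k=t+r_k$ with $\sum r_k=0$, and put
$\Sigma=\sum_{j<k}s_{jk}$. We compare \eqref{eq:kz} with the flat system
\begin{equation}\label{eq:lim}
 d\Xi=\hbar\Big(\sum_kx_k\,\frac{dt}t+\sum_ky_k\,\frac{dt}{t-1}
 +\sum_{j<k}s_{jk}\,d\log(r_k-r_j)\Big)\Xi\,.
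\end{equation}
Along a ray $\tau\mapsto(t,\tau r)$, the system \eqref{eq:kz} has a simple pole at
$\tau=0$ with residue $\hbar\Sigma$. The operator $\Sigma$ is diagonalizable with
integer eigenvalues, and $\hbar\notin\Q$. Hence there is a unique holomorphic gauge
transformation $G(t,r)$, defined for small $r$ and with $G(t,0)=1$, that reduces the
equation along every ray to $\tau\partial_\tau\Xi=\hbar\Sigma\,\Xi$. By flatness, each
remaining component $\eta$ of the transformed connection satisfies
$\tau\partial_\tau\eta=\hbar[\Sigma,\eta]$. It is holomorphic in $\tau$, so it equals its
value at $\tau=0$. The transformed system is therefore \eqref{eq:lim}. By uniqueness $G$
is $\mathfrak S_d$-equivariant, and it is holomorphic in $\hbar$ outside a discrete set
of rational numbers.

The system \eqref{eq:lim} splits along the isotypic components of $\mathfrak S_d$. The
full turn $r\mapsto e^{2\pi\ii}r$ is the braid $\Delta=(T_1\cdots T_{d-1})^d$, and it
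acts by $q^{2\Sigma}$. On $\cS^+$ it acts by $q^{2\binom d2}$. The eigenvalue $\binom d2$
of $\Sigma$ occurs only on $\cV$, so $\cS^+$ consists of solutions with $\Xi$ valued in
$\cV$. These are the functions
\[
 \Xi=\prod_{j<k}(r_k-r_j)^\hbar\ t^{-\hbar(\alpha^2+d^2/4)}
 (1-t)^{-\hbar(\alpha^{\star2}+d^2/4)}f(t)
\]
with $f$ a solution of \eqref{eq:ode}, and all of them lie in $\cS^+$. This is the
isomorphism.

The braid $X_1\cdots X_d$ is the rigid rotation of all points around $0$. So the loop of
$t$ around $0$ with $r$ fixed is $X_1\cdots X_d\,\Delta^{-1}$. On the image of $F_i$ it
acts by $q^{2e}$, where
\[
 e=\alpha(d-2i)+\tbinom{d-i}2+\tbinom i2-\tbinom d2=\theta_i-\alpha^2-\tfrac{d^2}4\,.
\]
This gives $M_0$, and $M_1$ is obtained in the same way.

The $T_k$ are holomorphic in $\hbar$. By \eqref{eq:sumX}, $B$ and its spectral
idempotents $F_i$ are continuous on the set of admissible $\hbar\ne0$. If $\hbar$ is
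nonresonant, the numbers $q^{2\theta_i}$ are distinct. Comparing \eqref{eq:M} with
\eqref{eq:twist} then gives $F_i=\Psi_0(\frac12)E_i\Psi_0(\frac12)^{-1}$, and similarly
$F_i^\star=\Psi_1(\frac12)E_i^\star\Psi_1(\frac12)^{-1}$. This proves \eqref{eq:B} and
the statement on the limit. The ranks are constant, because the complement of a
countable subset of $\C$ is connected.
\end{proof}

\subsection{Tridiagonality and the Drinfeld polynomial}

\begin{prop}\label{pr:weak}
The pair $(B,B^\star)$ is a weak pair at $\hbar$ with Drinfeld polynomial $P_\bS^\hbar$.
The pair $(A,A^\star)$ is a weak pair at $0$ with Drinfeld polynomial $P_\bS^0$.
\end{prop}
\begin{proof}
The second statement follows from the first by letting $\hbar\to0$. We prove the first
in three steps.

\emph{Tridiagonality.} Let $e$ be the idempotent of the Hecke algebra of
$\mathfrak S_d$ with $eT_k=T_ke=qe$ for $1\le k<d$. It projects onto $\cS^+$. Since
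$eX_k^\star e=q^{2(k-1)}eT_de$, the operator $B^\star$ is an affine function of $eT_d$ on
$\cS^+$. Now $T_d$ commutes with $H'$, so $\eps_iT_d\eps_j$ is a map of $H'$-modules
from $\eps_j\cS$ to $\eps_i\cS$. For $|i-j|>1$ these modules have no common constituent,
by the branching rule. Hence $F_iB^\star F_j=0$, and by symmetry
$F_i^\star BF_j^\star=0$. The rank of $F_0^\star$ is $\rho_0=1$.

\emph{The loops at infinity.} Define
\[
 Y_k=T_k\cdots T_{d-1}\,T_d\,T_{d-1}^{-1}\cdots T_k^{-1}\,,\qquad W_k=X_kY_k\,,
\]
so that $W_{k+1}=T_kW_kT_k$. To see these braids, turn the row of points clockwise by a
right angle, and slide it down the half-line $\frac12-\ii\mathbb R_{>0}$ until
$1\ll|z_1|\ll\dots\ll|z_d|$. Then $T_0$ and $Y_1$ are the direct loops of $z_1$ around
$0$ and around $1$. The braid $W_k$ is the circle described by $z_k$ around
$0,1,z_1,\dots,z_{k-1}$. In particular the $W_k$ commute with each other, $W_k$ commutes
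with $T_j$ for $1\le j<d$ and $j\ne k-1,k$, and $W_k$ commutes with $Y_1$ for $k\geq2$.

In the coordinates $1/z_1,z_1/z_2,\dots,z_{d-1}/z_d$, the system \eqref{eq:kz} has
logarithmic poles with normal crossings at the origin. The residue along the loop $W_k$
is $\hbar w_k$. So the joint eigenvalues of the $W_k$ are those of the $q^{2w_k}$
\cite{Deligne}. Let $v\in\C$ and put
\[
 Z=\prod_{k=1}^d\big(q^{2v}+q^{-2v}-W_k-W_k^{-1}\big)\,.
\]
By Lemma~\ref{lem:w}, the only eigenvalue of $Z$ on $\cS$ is
$(q-q^{-1})^{2d}P^\hbar_\bS([v]^2)$.

The operator $Z$ commutes with $H^\star$. Indeed, for $1\le k<d$ the quadratic relation
shows that $T_k$ commutes with $W_k+W_{k+1}$ and $W_kW_{k+1}$, hence with $Z$. Next,
$T_0+T_0^{-1}$ and $Y_1+Y_1^{-1}$ are scalars. It follows that
$W_1+W_1^{-1}=T_0Y_1+Y_1^{-1}T_0^{-1}$ commutes with $Y_1$. So $Z$ commutes with $Y_1$,
and therefore with $T_d$.

\emph{The polynomial.} Write $\eps=\eps_0^\star$. Its image is the line
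$F_0^\star\cS^+$, and $Y_k\eps=\eps Y_k=q^{2\alpha^\star}\eps$. Also $Y_k$ commutes with
$X_1,\dots,X_{k-1}$. Treating the factors in the order $k=1,\dots,d$, we get
\begin{align*}
 \prod_k(q^{2v}-W_k)\ \eps&=\prod_k(q^{2v}-q^{2\alpha^\star}X_k)\ \eps\,,\\
 \eps\prod_k(1-q^{-2v}W_k^{-1})&=\eps\prod_k(1-q^{-2v-2\alpha^\star}X_k^{-1})\,.
\end{align*}
Multiplying the second identity by the first gives
\[
 \eps Z\eps=\eps\prod_{k=1}^d\big(q^{2v}+q^{-2v}-q^{2\alpha^\star}X_k
 -q^{-2\alpha^\star}X_k^{-1}\big)\,\eps\,.
\]
The product on the right acts on the image of $F_i$ by
$(q-q^{-1})^{2d}\kappa_i([v]^2)$. Taking traces, and using that $Z$ preserves the image
of $\eps$, we obtain $P_\bS^\hbar([v]^2)=\sum_i\kappa_i([v]^2)\tr(F_iF_0^\star)$.
\end{proof}

\section{Change of basis, \texorpdfstring{$6j$}{6j}-symbols and connection matrices}
\label{sec:main}

\begin{theo}[\textbf{Recoupling}]\label{th:rec}
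The intermediate Casimir operators \eqref{eq:A} form a tridiagonal pair if and only if
$\bS$ is regular at $0$. Every tridiagonal pair of Racah type is isomorphic to one of
these, for the Lie algebra $\mathfrak{gl}_{2N}$ with $N=\rho_1$.
\end{theo}
\begin{proof}
Let $\bS$ be regular at $0$. Outside a countable set, $\hbar\notin\Q$ is admissible and
nonresonant and $\bS$ is regular at $\hbar$. Fix such an $\hbar$. By
Propositions~\ref{pr:irr}, \ref{pr:shape} and~\ref{pr:weak}, the pair $(B,B^\star)$ is
irreducible. A subspace of $\cV$ invariant under $A$ and $A^\star$ is invariant under
$M_0$ and $M_1$. It is then invariant under their spectral idempotents, hence under $B$
and $B^\star$. So $(A,A^\star)$ is irreducible, and it is a tridiagonal pair by
Propositions~\ref{pr:shape} and~\ref{pr:weak}.

Now take any tridiagonal pair of Racah type. Write its Drinfeld polynomial as $P^0_\bS$
with $\bS$ not linked at $0$. By Theorem~\ref{th:unique}, $\bS$ is regular and the pair
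is isomorphic to \eqref{eq:A}. Formula \eqref{eq:char} gives $\rho_1=N$.

Finally, suppose that \eqref{eq:A} is a tridiagonal pair for some family $\bS$. The
nonvanishing condition holds by Theorem~\ref{th:unique}. If $\bS$ were linked, merging
would give an isomorphic pair of smaller dimension.
\end{proof}

The eigenspace $E_i\cV$ is the channel in which $\sV_1$ and $\sV_2$ couple to
$\mathsf M_i$. The eigenspace $E_j^\star\cV$ is the corresponding channel for $\sV_2$ and
$\sV_3$. So the blocks $E_j^\star E_i$ are, by definition, the $6j$-symbols with
multiplicity indices of the four modules. For pairs of the first kind, the functions
$T_{\mathbf i}(\mathbf x)$ and $U_{\mathbf i}(\mathbf x)$ of \cite{CGT} are thus
$6j$-symbols of $\mathfrak{gl}_{2N}$ in particular bases of the multiplicity spaces. The
shape lists the dimensions of these spaces.

\begin{rema}
For regular $\bS$ we may replace $\sV_1,\sV_3,\sV_4$ by any quotients whose coinvariants
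are nonzero, since $\cV$ is irreducible. For dominant integral weights this includes the
finite-dimensional quotients, where $\sV_1$ and $\sV_3$ become rectangles with $N$ rows.
The theorem also gives the character formula \eqref{eq:char} for all pairs of Racah
type, which belongs to the classification announced by Ito \cite{Ito}.
\end{rema}

\begin{theo}[\textbf{Monodromy}]\label{th:mon}
Let $(A,A^\star)$ be a tridiagonal pair of Racah type. Write its Drinfeld polynomial as
$P_\bS^0$ with $\bS$ not linked at $0$. Let $\hbar\notin\Q$ be admissible.
\begin{itemize}
\item[(i)] The solution space of \eqref{eq:ode} carries a weak pair $(B,B^\star)$ at
$\hbar$, whose idempotents have the ranks $\rho_i$, whose Drinfeld polynomial is
$P_\bS^\hbar$, and for which the monodromy is \eqref{eq:twist}. It is given by
\eqref{eq:B} for nonresonant $\hbar$, and by continuity otherwise.
\item[(ii)] It is a tridiagonal pair of $q$-Racah type if and only if $\bS$ is regular
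at $\hbar$. This is the case for all but countably many $\hbar$.
\item[(iii)] Every tridiagonal pair of $q$-Racah type, with $q$ not a root of unity, is
obtained in this way from a tridiagonal pair of Racah type of the same shape.
\end{itemize}
\end{theo}
\begin{proof}
By Theorem~\ref{th:rec} we may assume that $(A,A^\star)$ is \eqref{eq:A}. Then (i)
follows from Propositions~\ref{pr:diag} and~\ref{pr:weak}, and (ii) from
Proposition~\ref{pr:irr}.

For (iii), choose $\hbar$ with $q=e^{\pi\ii\hbar}$. Write the Drinfeld polynomial of the
given pair as $P_\bS^\hbar$ with $\bS$ not linked at $\hbar$. By
Theorem~\ref{th:unique}, $\bS$ is regular at $\hbar$, and hence at $0$. So \eqref{eq:A} is
a tridiagonal pair of Racah type. By (i) and (ii), its monodromy pair is of $q$-Racah
type with polynomial $P_\bS^\hbar$. By Theorem~\ref{th:unique} it is the given pair.
\end{proof}

For nonresonant $\hbar$ we have $F_j^\star F_i=\Phi^{-1}E_j^\star\Phi E_i$ in the basis
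$\Psi_0$. The change of basis coefficients in type I are therefore the entries of the
blocks $E_j^\star\Phi E_i$ of the connection matrix, for suitable bases of the
eigenspaces. At $\hbar=0$ these blocks reduce to the change of basis in type II.

\begin{exam}
Evaluating \eqref{eq:P} at $\lambda=[\alpha-\alpha^\star]^2$ gives, for nonresonant
admissible $\hbar$ and any shape,
\[
 \tr\big(E_0\,\Phi^{-1}E_0^\star\,\Phi\big)=
 \frac{\prod_{p}\prod_{w\in S_p}[w+\alpha-\alpha^\star]\,[w-\alpha+\alpha^\star]}
 {\prod_{m=0}^{d-1}[2\alpha+m]\,[2\alpha^\star+m]}\,.
\]
For $d=1$ this is the classical product of two connection coefficients of the
hypergeometric equation. For $N=1$, Theorem~\ref{th:mon} says that the connection
coefficients are $q$-Racah polynomials up to normalization, in agreement with
\cite{Mimachi}.
\end{exam}

\section{The tridiagonal algebras}\label{sec:alg}

Let $\cT_\beta$ be the algebra with generators $B,B^\star$ and relations
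\begin{equation}\label{eq:TD}
\begin{aligned}
 \big[B,\ B^2B^\star-\beta BB^\star B+B^\star B^2-2\{B,B^\star\}+B^\star\big]&=0\,,\\
 \big[B^\star,\ B^{\star2}B-\beta B^\star BB^\star+BB^{\star2}-2\{B,B^\star\}+B\big]&=0\,.
\end{aligned}
\end{equation}
We take $\beta=q^2+q^{-2}$. The algebra $\cT_2$, whose generators we call $A,A^\star$, is
the tridiagonal algebra of type II. For $q^4\ne1$ the elements
\[
 \widetilde B=2+(q-q^{-1})^2B\,,\qquad\widetilde B^\star=2+(q-q^{-1})^2B^\star
\]
turn \eqref{eq:TD} into the $q$-Dolan--Grady relations, so that $\cT_\beta$ is the
$q$-Onsager algebra. Its two Lusztig automorphisms \cite{BK,Ter18} fix $B$ and $B^\star$
respectively. To say that they are the conjugations by $M_0$ and $M_1$ means that $M_0$
commutes with $B$, that $M_1$ commutes with $B^\star$, and that
\begin{equation}\label{eq:Lus}
\begin{aligned}
 (q-q^{-1})(q^2-q^{-2})\big(M_0B^\star M_0^{-1}-B^\star\big)
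 &=\big[\widetilde B,\ q\widetilde BB^\star-q^{-1}B^\star\widetilde B\big]\,,\\
 (q-q^{-1})(q^2-q^{-2})\big(M_1BM_1^{-1}-B\big)
 &=\big[\widetilde B^\star,\ q\widetilde B^\star B-q^{-1}B\widetilde B^\star\big]\,.
\end{aligned}
\end{equation}

The Taylor series of $\Phi$ at $\hbar=0$ is a universal series in $\hbar A$ and
$\hbar A^\star$ with constant term $1$, the Drinfeld associator \cite{Drinfeld}. The
Taylor coefficients of $[\sqrt\theta]^2$ are polynomials in $\theta$. So \eqref{eq:B} and
\eqref{eq:M} define elements of $\cT_2[[\hbar]]$. Let $\widehat\cT$ be the quotient of
$\C\langle B,B^\star\rangle[[\hbar]]$ by the closed ideal generated by \eqref{eq:TD},
with $\beta=2\cos2\pi\hbar$.

\begin{theo}[\textbf{Drinfeld--Kohno theorem for the $q$-Onsager algebra}]\label{th:alg}
\leavevmode
\begin{itemize}
\item[(i)] Formula \eqref{eq:B} defines an isomorphism
$\widehat\cT\to\cT_2[[\hbar]]$, and \eqref{eq:Lus} holds in $\cT_2[[\hbar]]$.
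\item[(ii)] Let $A,A^\star$ be any matrices satisfying the relations of $\cT_2$, and let
$\hbar\notin\Z$ be nonresonant. Then the matrices \eqref{eq:B} satisfy \eqref{eq:TD},
and the monodromy of \eqref{eq:ode} satisfies \eqref{eq:Lus}.
\end{itemize}
\end{theo}

No diagonalizability or irreducibility is assumed in (ii). We first show that
tridiagonal pairs detect all identities in $\cT_2$.

\begin{lemm}\label{lem:faith}
An element of $\cT_2$ that vanishes on every tridiagonal pair of Racah type is zero.
\end{lemm}
\begin{proof}
Let $g\ne0$. Represent it by a noncommutative polynomial of the least possible degree
$m$, with top homogeneous part $\bar g$. The top parts of \eqref{eq:TD} at $\beta=2$ are
the Serre relations of $\widehat{\mathfrak{sl}}_2$. By \cite{GK} they present $U(\fn)$,
where $\fn\subset\mathfrak{sl}_2[t]$ is the Lie algebra generated by $tf$ and $te$. Since
$m$ is minimal, $\bar g$ is nonzero in $U(\fn)$.

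The common annihilator in $U(\fn)$ of all tensor products of two-dimensional evaluation
modules is a coideal. It contains no nonzero element of $\C\oplus\fn$, so it is zero
\cite[Theorem 5.3.1]{Mont}. Hence $\bar g$ is nonzero on
$\C^2(t_1)\otimes\dots\otimes\C^2(t_N)$ for some $N\geq1$ and generic $t_p$. We take the
$t_p^2$ distinct and nonzero, so that this module is irreducible.

Now use the operators in the split basis of \cite[Section 3]{CGT}, with
\[
 \ell_p=1\,,\quad h=h^\star=1\,,\quad \theta_0=\tfrac14\omega^2\,,\quad
 \theta_0^\star=\tfrac14\omega^{\star2}\,,\quad\omega,\omega^\star\notin\Z\,,\quad
 a_p=Rt_p\,.
\]
By \cite[Theorem 3.2]{CGT} they represent $\cT_2$. As $R\to\infty$, the matrices $A/R$ and
$A^\star/R$ tend to $\sum t_pf_p$ and $\sum t_pe_p$, and $R^{-m}g$ tends to $\bar g$. For
large $R$, therefore, $g$ acts nontrivially and the representation is irreducible. The
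matrix $A$ is block triangular with distinct scalar blocks $\theta_i=(i+\omega/2)^2$, so
it is diagonalizable. The first relation in \eqref{eq:TD} gives
\[
 (\theta_i-\theta_j)\big((i-j)^2-1\big)\big((i+j+\omega)^2-1\big)\,E_iA^\star E_j=0\,.
\]
So $A^\star$ is block tridiagonal. The same holds with $A$ and $A^\star$ exchanged, and we
have a tridiagonal pair of Racah type on which $g\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
We first check \eqref{eq:TD} and \eqref{eq:Lus} for a weak pair at $\hbar$, with $M_0$,
$M_1$ given by \eqref{eq:twist}. Multiply the first identity of each on the left by $F_i$
and on the right by $F_j$. Only the case $|i-j|=1$ is not trivial. Put
$v=(\theta_i-\theta_j)/2$, so that $\vartheta_i=[v+\frac12]^2$ and
$\vartheta_j=[v-\frac12]^2$. Write $b_i=2+(q-q^{-1})^2\vartheta_i$. Then
\begin{gather*}
 \vartheta_i^2-\beta\vartheta_i\vartheta_j+\vartheta_j^2
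 -2(\vartheta_i+\vartheta_j)+1=0\,,\\
 (b_i-b_j)(qb_i-q^{-1}b_j)=(q-q^{-1})(q^2-q^{-2})(q^{4v}-1)\,,
\end{gather*}
which is what is needed. The second identities follow by symmetry.

By Theorem~\ref{th:mon}(i), the elements \eqref{eq:B} and \eqref{eq:M} thus satisfy
\eqref{eq:TD} and \eqref{eq:Lus} on every tridiagonal pair of Racah type, for all small
admissible $\hbar\notin\Q$. So they satisfy them order by order in $\hbar$. By
Lemma~\ref{lem:faith} the identities hold in $\cT_2[[\hbar]]$.

We obtain a homomorphism $\widehat\cT\to\cT_2[[\hbar]]$ that reduces to the identity of
$\cT_2$ modulo $\hbar$. Both algebras are complete and separated, and the target has no
$\hbar$-torsion. The homomorphism is therefore bijective, which proves (i).

In (ii), both sides of each identity are holomorphic in $\hbar$ outside the discrete set
formed by the resonant values and the nonzero integers. By (i) they have the same Taylor
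series at $0$, so they agree.
\end{proof}

\section{Outlooks}\label{sec:out}

Theorem~\ref{th:mon} determines the monodromy of \eqref{eq:ode} up to isomorphism. For
nonresonant $\hbar$ it determines the connection matrix up to a change of basis inside
each eigenspace. We have not computed these changes of basis. Doing so for the bases of
\cite{CGT} and \cite{BVZ} would express every entry of $\Phi$ in closed form.

Our results concern the first kind in each type. For the second kind, the confluent form
of \eqref{eq:ode} has an irregular singular point, and one may expect its Stokes data to
give the pairs of $q$-Hahn type. Theorem~\ref{th:alg}(ii) applies at nonresonant roots of
unity, but Theorem~\ref{th:mon} does not. We do not know whether the pairs of type III can
be reached as limits at $\hbar=1/2$.

Finally, Theorem~\ref{th:rec} suggests where to look for the supplementary relations asked
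for in \cite{CGT}. For pairs with $\rho_1\le N$, they should be the trace identities of
matrices of size $2N$.

\appendix
\section{Notations}\label{sec:not}

\paragraph{$q$-numbers.}
We write $q^u=e^{\pi\ii\hbar u}$, $[u]=(q^u-q^{-u})/(q-q^{-1})$ and
$[j]!=[1][2]\cdots[j]$. The commutator and the anticommutator are $[X,Y]$ and $\{X,Y\}$.

\paragraph{Modules.}
For a subalgebra $\mathfrak a\subset\fg$ we put
$\Ind_{\mathfrak a}Y=U(\fg)\otimes_{U(\mathfrak a)}Y$ and
$Y_{\mathfrak a}=Y/\mathfrak aY$. The weights of $\C^{2N}$ are
$\epsilon_1,\dots,\epsilon_{2N}$. The content of the box in row $r$ and column $c$ of a
partition is $c-r$.

\paragraph{Loops.}
Loops and half-turns are counterclockwise. In a product of monodromy operators, the
rightmost path is traversed first.

\end{document}
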